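\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbH}{\mathbb H^d_L}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\cK}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cost}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{\bf Sharp susceptibility asymptotics for hierarchical random-cluster models across the lower-critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
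We consider the random-cluster model with cluster weight $q\geq 1$ and interaction $\beta\|x-y\|^{-d-\alpha}$ on the $d$-dimensional hierarchical lattice. This includes long-range percolation and Dyson's hierarchical Ising model. Easo, Hutchcroft, and Kurrek (2023) showed that the susceptibility grows like $\beta^{d/(\alpha-d)-o(1)}$ if $\alpha>d$ and like $e^{e^{\Theta(\beta)}}$ if $\alpha=d$. We replace these estimates by one explicit formula, valid for every $q\geq1$ and uniformly as $\alpha\downarrow d$, which is exact up to a bounded periodic amplitude and an exponentially small relative error. We then continue the formula to $\alpha$ slightly smaller than $d$, where there is a phase transition. There we prove that $\chi(\beta)\asymp(\beta_c-\beta)^{-\gamma}$ and compute $\gamma$ up to an additive error that vanishes as $\alpha\uparrow d$. To leading order,
\[
\gamma\sim\frac{d}{(d-\alpha)\log\frac1{d-\alpha}}.
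\]
\end{abstract}

\section{Introduction}

The \emph{hierarchical models} of Dyson \cite{Dyson} are a standard testing ground for the renormalisation group, since a change of scale acts on them by an exact recursion. Much of the rigorous work on this recursion concerns the neighbourhood of the upper-critical dimension, where the model is close to being Gaussian \cite{BS,CE}. This paper concerns the neighbourhood of the \emph{lower-critical dimension}, where the model is close to being completely ordered over a very long range of scales. We determine the susceptibility of percolation and of the Ising and Potts models at this dimension and on both sides of it.

We first define the model. Let $d\geq1$ and $L\geq2$ be integers and put $N=L^d$. The hierarchical lattice is $\bbH=\bigoplus_{i\geq1}(\mathbb Z/L\mathbb Z)^d$, where distinct points are at distance $\|x-y\|=L^{\max\{i:x_i\neq y_i\}}$. We write $\Lambda_n=\{x:x_i=0\text{ for }i>n\}$ and call its cosets \textbf{$n$-blocks}. For $n\geq1$, each $n$-block is the union of $N$ blocks of the previous level, its children. Given $q\geq1$ and $\alpha,\beta>0$, the \textbf{random-cluster model} on $\Lambda_n$ gives each graph $\omega$ on $\Lambda_n$ a probability proportional to
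\[
q^{\#\text{clusters of }\omega}\prod_{xy\in\omega}\Bigl(e^{\beta\|x-y\|^{-d-\alpha}}-1\Bigr).
\]
The case $q=1$ is long-range percolation. The expected size $\chi_n(\beta)$ of the cluster of the origin increases with $n$, and its limit $\chi(\beta)$ is the \textbf{susceptibility} of the free infinite-volume measure. See \cite{Grimmett} for this and the other basic facts that we use. We put $\beta_c=\sup\{\beta:\chi(\beta)<\infty\}$. This is also the threshold for the existence of an infinite cluster \cite{Hsharp}.

It is known that $\beta_c=\infty$ exactly when $\alpha\geq d$ \cite{Dyson,DG,KMT}. For percolation with $\alpha=d$, Georgakopoulos and Haslegrave \cite{GH} placed $\chi$ between an exponential and a double exponential. Easo, Hutchcroft, and Kurrek \cite{EHK} then proved that, as $\beta\to\infty$,
\begin{equation}\label{eq:EHK}
\chi(\beta)=e^{e^{\Theta(\beta)}}\quad\text{if }\alpha=d,\qquad\qquad\chi(\beta)=\beta^{\frac d{\alpha-d}-o(1)}\quad\text{if }\alpha>d.
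\end{equation}
Their bounds pass to $q>1$ by stochastic domination, at the price of a factor $q$ in the top exponent. They leave open the order of $\chi$ and its dependence on $q$. They also do not say how the two behaviours in \eqref{eq:EHK} join up with each other, or with the divergence at finite $\beta_c$ when $\alpha<d$.

Our answers are stated in terms of
\[
\eps=(\alpha-d)\log L\qquad\text{and}\qquad b=\beta\sum_{x\neq0}\|x\|^{-d-\alpha}=\frac{N-1}{N(L^\alpha-1)}\,\beta,
\]
and of a function $v$ that depends only on $N$ and $q$. This function is written out in \eqref{eq:v} below. It satisfies
\begin{equation}\label{eq:vasymp}
v(t)=2qe^{-t}\bigl(1+O(e^{-c\operatorname{Re}t})\bigr)
\end{equation}
for some $c>0$, as $\operatorname{Re}t\to\infty$ with $\operatorname{Im}t$ bounded. Fix $b_0\geq2$ such that $v(t)\geq1.9e^{-t}$ and $v'(t)<0$ for $t\geq b_0-1$. Whenever $\eps+v(b)>0$, define
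\[
T(b)=\int_{b_0}^b\frac{dt}{t\,(\eps+v(t))}-\frac12\log\bigl(\eps+v(b)\bigr).
\]

\begin{thm}\label{thm:main}
Let $d\geq1$ and $L\geq2$ be integers, let $q\geq1$, and let $\alpha_1>d$. There exist $c,C>0$ and, for each $\alpha\in[d,\alpha_1]$, a continuous $1$-periodic function $P_\alpha:\mathbb R\to[C^{-1},C]$ such that
\[
\chi(\beta)=\frac{L^{\alpha T(b)}}{b}\Bigl[P_\alpha\bigl(T(b)\bigr)+O(e^{-c\beta})\Bigr]
\]
as $\beta\to\infty$, uniformly in $\alpha\in[d,\alpha_1]$.
\end{thm}

For fixed $\alpha>d$, it follows that $\chi(\beta)$ is asymptotic to $\beta^{d/(\alpha-d)}$ times a positive periodic function of $\log\beta$. For $\alpha=d$, it follows that
\[
\log\chi(\beta)=\bigl(1+O(e^{-c\beta})\bigr)\frac{\log N}{2q}\int_1^{\beta/N}\frac{e^t}{t}\,dt\sim\frac{N\log N}{2q\beta}\,e^{\beta/N}.
\]
For small $\eps>0$ the growth crosses over from the second behaviour to the first near $b=\log(1/\eps)$.

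Our second theorem treats the other side of the lower-critical dimension. For small $\eps<0$, let $b_c$ be the value of $b$ at $\beta=\beta_c$, and define $b_*\geq b_0$ and $\gamma_*$ by
\[
v(b_*)=|\eps|,\qquad\gamma_*=\Bigl(\frac1{b_*|v'(b_*)|}+\frac12\Bigr)\alpha\log L.
\]

\begin{thm}\label{thm:critical}
Let $d\geq1$ and $L\geq2$ be integers and let $q\geq1$. There exist $c,\eps_0>0$ such that for each $-\eps_0\leq\eps<0$ there is an exponent $\gamma$ with
\[
\chi(\beta)\asymp(\beta_c-\beta)^{-\gamma}\qquad\text{as }\beta\uparrow\beta_c.
\]
We have $b_c=b_*+O(|\eps|^{1+c})$ and $\gamma=\gamma_*+O(|\eps|^c)$. Moreover,
\begin{equation}\label{eq:uniform}
\chi(\beta)\asymp\frac{L^{\alpha T(b+b_*-b_c)}}{b}\,(b_c-b)^{\gamma_*-\gamma}\qquad\text{for all }b_0\leq b<b_c,
\end{equation}
and the constants in \eqref{eq:uniform} do not depend on $\alpha$.
\end{thm}

In particular, as $\alpha\uparrow d$,
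\begin{equation}\label{eq:leading}
\beta_c=N\log\frac{2q}{(d-\alpha)\log L}+o(1)\qquad\text{and}\qquad\gamma\sim\frac d{(d-\alpha)\log\frac1{d-\alpha}}.
\end{equation}

\begin{remark}
For hierarchical percolation with $\alpha<d$, Hutchcroft computed the exponents $\eta$ and $\delta$, which describe the model at $\beta_c$ \cite{Htwo,Hvol}. They do not determine $\gamma$. There are non-rigorous precedents for \eqref{eq:leading} in the Ising case. Monthus \cite{Monthus} derived an approximate recursion for Dyson's model that has the same shape as ours, with different constants. Her formula for the exponent $\nu$ has the leading behaviour that \eqref{eq:leading} and the scaling relation $\gamma=\alpha\nu$ predict. Logarithms also appear in the approximate renormalisation analysis of \cite{FTB}, and numerical values of $\nu$ for Dyson's model near $\alpha=1$ are reported in \cite{PGTD}. We do not decide whether $P_\alpha$ is constant, and we do not treat $q<1$.
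\end{remark}

\noindent\textbf{The function $v$.}
Let $J(x,y)=N\|x-y\|^{-2d}$, and extend $J$ additively to pairs of disjoint sets. Then $J(Q,Q^c)=1$ for every block $Q$. A \textbf{partition} will mean a partition $\pi$ of $\bbH$ with one cofinite class. It has $|\pi|$ classes, and its \textbf{cost} $\cost(\pi)$ is the sum of $J(x,y)$ over the unordered pairs that it separates.

A \textbf{half-space} is a block or the complement of a block. Two distinct blocks determine two disjoint half-spaces $H,H'$, and $J(H,H')=N^{-r}$ for an integer $r\geq1$, the \textbf{distance} between the blocks. If $r\geq3$, we call the partitions $\{H\cup H',(H\cup H')^c\}$ and $\{H,H',(H\cup H')^c\}$ \textbf{distant pairs}. Their costs are $2-2N^{-r}$ and $2-N^{-r}$.

Let $\mathscr E$ be the set of partitions of cost at most $2$, other than distant pairs, in which the class of the origin is finite and some $1$-block meets two classes. By Lemma~\ref{lem:partitions}, $\mathscr E$ is finite, and all its members except $\{\{0\},\{0\}^c\}$ have cost greater than $1$. Write $(z)_n=z(z-1)\cdots(z-n+1)$ and
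\[
g_r(t)=(2N^r-2)e^{2t/N^r}+(q-2)(2N^r-1)e^{t/N^r}.
\]
We define
\begin{equation}\label{eq:v}
\frac{v(t)}{2q}=\sum_{\pi\in\mathscr E}(q-2)_{|\pi|-2}\,e^{-\cost(\pi)t}
+e^{-2t}\biggl[1-\frac q2+\frac{N+1}{N-1}qt+\sum_{r\geq1}\bigl(\one_{r\geq3}\,g_r(t)-g_r(0)-2qt\bigr)\biggr].
\end{equation}
For $r\geq3$ and $|t|\geq1$ the $r$th summand is $O(N^{-r}|t|^2e^{|t|/4})$, which gives \eqref{eq:vasymp}.

\medskip

\noindent\textbf{Consequences for other models.}
For integer $q\geq2$, the Edwards--Sokal coupling identifies $\chi$ with the susceptibility of the Potts model, so both theorems apply to that model as they stand. Dyson's Ising model at inverse temperature $\beta/2$ is the case $d=1$, $L=q=2$. In this case \eqref{eq:v} becomes (see Remark~\ref{rem:Dyson})
\begin{equation}\label{eq:Dyson}
v(t)=4e^{-t}+12e^{-3t/2}+4e^{-2t}\biggl[-8-2t+\sum_{r\geq3}\Bigl((2^{r+1}-2)(e^{2^{1-r}t}-1)-4t\Bigr)\biggr].
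\end{equation}

\medskip

\noindent\textbf{About the proof.}
When $b$ is large, one cluster fills most of a block. At each scale it loses a fraction of about $qe^{-b}$ of its mass, because some sub-blocks are isolated. The effective coupling is proportional to the square of its density, so one change of scale should send $b$ to about $be^{-\eps-v(b)}$. The quantity $T(b)$ counts the steps that this map needs to reach a coupling of order one. This picture is familiar from the inverse-square chain \cite{AYH,AN}. The difficulty is to follow the flow for exponentially many steps while losing only a bounded number of them, in a model that need not have a spin representation.

\begin{itemize}
\item In Section~\ref{sec:framework} we view renormalisation as a multiplicative coalescent on lists of cluster sizes, as Hutchcroft did for percolation \cite{Hvol}. The main new idea is to let these sizes be \emph{complex}, and to compare laws by testing them against entire functions. The renormalisation map then becomes an analytic map on a Banach space, as it is for spin models in \cite{KW}, and it contracts every direction but one.
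\item In Section~\ref{sec:bounded} we show that only boundedly many scales remain once the coupling is bounded. This uses the finiteness of $\chi$ for percolation with $\alpha=d$.
\item In Section~\ref{sec:large} we reduce the flow at large coupling to a map of one variable, and compute this map by a low-temperature expansion in a small box. A slowly drifting parameter plays a similar role for vector spins in the work of Bleher and Major \cite{BM}.
\item Sections~\ref{sec:above} and~\ref{sec:below} deduce Theorems~\ref{thm:main} and~\ref{thm:critical}.
\end{itemize}

Throughout, $\alpha\in[d/2,\alpha_1]$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,L,q,\alpha_1$ and may change from line to line. The parameter $B$, which is the order of magnitude of the coupling, is always sufficiently large, and $o(1)$ refers to $B\to\infty$.

\section{An analytic renormalisation framework}\label{sec:framework}

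In this section we define the renormalisation map and prove that it is analytic, and contracting in all directions but one, when the coupling is large.

\medskip

\textbf{Lists and test functions.}
A \textbf{list} is a finitely supported complex sequence $\x=(x_i)$. We write $\e=(1,0,0,\ldots)$ and
\[
M(\x)=\sum x_i,\qquad\ell(\x)=\sum|x_i|,\qquad p(\x)=\sum x_i^2.
\]
A \textbf{test function} is a permutation-invariant function $F$ of lists that is entire in any finite set of entries and satisfies $\partial F/\partial x_i=0$ wherever $x_i=0$. Thus $1$ and $p$ are test functions, but $M$ is not.

A \textbf{measure} is a finitely supported complex measure on lists. Its \textbf{norm with weight $W$} is the supremum of $|\nu(F)|$ over test functions with $|F|\leq W$. We always quotient out the null vectors and complete. If $H(\x^1,\ldots,\x^N)$ is a test function of each argument and $|H|\leq\prod_jW(\x^j)$, then integrating one argument at a time bounds $|(\nu_1\otimes\cdots\otimes\nu_N)(H)|$ by the product of the norms of the $\nu_j$. We also use the standard fact that a locally bounded map into a Banach space is analytic if it is analytic against a norming family of functionals.

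\medskip

\textbf{The recursion.}
Given lists $\x^1,\ldots,\x^N$, let $\omega$ range over the subgraphs of the complete $N$-partite graph on their entries. Let $r(\omega)$ be the number of vertices minus the number of components, and let $\x^\omega$ list the sums of the entries in each component. For $\kappa\in\mathbb C$ and a test function $F$, put
\begin{equation}\label{eq:kernel}
K_\kappa F(\x^1,\ldots,\x^N)=e^{-\frac\kappa q\sum_{i<j}M(\x^i)M(\x^j)}\sum_\omega q^{-r(\omega)}F\Bigl(\frac{\x^\omega}N\Bigr)\prod_{xx'\in\omega}(e^{\kappa xx'}-1).
\end{equation}
This is a test function of each argument. Indeed, when we differentiate in an entry that equals zero, the graphs in which it has degree one cancel the derivative of the prefactor, and nothing else contributes. Define
\[
\cK_\kappa(\nu_1,\ldots,\nu_N)(F)=(\nu_1\otimes\cdots\otimes\nu_N)(K_\kappa F),\qquad\cK_\kappa\nu=\cK_\kappa(\nu,\ldots,\nu).
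\]
We usually parametrise and normalise this map as
\[
\hK_b=q^{N-1}e^{-(1-1/q)\binom N2\kappa}\,\cK_\kappa,\qquad\text{where }\kappa=\frac b\zeta\text{ and }\zeta=\frac{N-1}{1-L^{-\alpha}}.
\]

Let $\nu_n$ be the law of the list of cluster sizes in $\Lambda_n$, each divided by $N^n$. Two clusters in different children of $\Lambda_{n+1}$, of sizes $xN^n$ and $x'N^n$, have total coupling $be^{-\eps n}xx'/\zeta$. Summing over the edges between the children therefore shows that $\nu_{n+1}$ is proportional to $\hK_{be^{-\eps n}}\nu_n$.

Let $S_m$ be the push-forward under $\x\mapsto m\x$, and note that $\cK_\kappa S_m\nu=S_m\cK_{m^2\kappa}\nu$. We define the \textbf{state} of a pair $(t,\nu)$ to be
\begin{equation}\label{eq:state}
\Bigl(m^2t,\ \frac{S_{1/m}\nu}{\nu(1)}-\delta_\e\Bigr),\qquad\text{where }m=\sqrt{\nu(p)/\nu(1)}.
\end{equation}
A state $(b,\sigma)$ has $\sigma(1)=\sigma(p)=0$, and we call $b$ its \textbf{coupling}. The \textbf{renormalisation map} $\cR$ sends $(b,\sigma)$ to the state of $(e^{-\eps}b,\hK_b(\delta_\e+\sigma))$. Thus $\cR^n(b,0)$ is the state of $(be^{-\eps n},\nu_n)$, and its coupling is $bL^{-\alpha n}\chi_n$. We call the states $\cR^n(b,0)$ with $b>0$ \textbf{physical}. For such a state $z$ we define the increasing limit
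\[
X(z)=\lim_{n\to\infty}L^{\alpha n}\cdot(\text{coupling of }\cR^nz).
\]
Then
\begin{equation}\label{eq:X}
X(b,0)=b\,\chi(\beta)\qquad\text{and}\qquad X(z)=L^\alpha X(\cR z).
\end{equation}

\medskip

\textbf{The norms.}
Let $D(\x)$ be the $\ell^1$ distance from $\x$ to the set of permutations of $\e$, and put
\[
E=\ell+|1-M|-1,\qquad\Psi=20(2E+E^2)+aD^2.
\]
The constant $0<a\leq10^{-7}/N$ is fixed in Section~\ref{sec:identify} in terms of $N$ and $q$. We have $0\leq E\leq2D$, and $E$ vanishes on non-negative lists with sum $1$. Let $|\cdot|_s$ be the norm with weight $e^{sB\Psi}$. Let $\|\cdot\|=\|\cdot\|_B$ be the norm with weight $D^2e^{B\Psi}$, which increases with $B$, and let $\mathcal B$ be the resulting Banach space.

Since $\|\delta_{m\e}\|=O(|m-1|^2)$ as $m\to1$, both $\delta_\e$ and $\partial_m\delta_{m\e}|_{m=1}$ vanish in $\mathcal B$. Hence the measures with $\sigma(1)=\sigma(p)=0$ are dense in $\mathcal B$, and we extend maps defined on them by continuity. Finally, let $I_r$ be the open $r$-neighbourhood of $[B,2B]$ in $\mathbb C$.

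\begin{prop}\label{prop:step}
There is $0<c_1\leq1/2$ such that the following holds with $\cD_r=I_r\times\{\sigma\in\mathcal B:\|\sigma\|<e^{-c_1B}\}$. The map $\cR:(b,\sigma)\mapsto(b',\sigma')$ is analytic on $\cD_{10}$, and on $\cD_9$ it satisfies
\begin{gather*}
\|\sigma'\|\leq\tfrac34e^{-c_1B},\qquad\|\partial_\sigma\sigma'\|\leq\tfrac23,\qquad\|\partial_\sigma b'\|\leq B^4,\\
|b'-e^{-\eps}b|+|\partial_bb'-e^{-\eps}|+\|\partial_b\sigma'\|\leq e^{-c_1B/2}.
\end{gather*}
\end{prop}

We measure the distance between states by $\dist(z,\tilde z)=|b-\tilde b|+B^5\|\sigma-\tilde\sigma\|$. The proposition implies that, on $\cD_9$,
\begin{equation}\label{eq:lip}
\dist(\cR z,\cR\tilde z)\leq\bigl(\max\{1,e^{-\eps}\}+e^{-c_1B/3}\bigr)\dist(z,\tilde z).
\end{equation}
Its proof rests on two lemmas.

\begin{lem}[Comparison of norms]\label{lem:norms}
We have $\|\nu\|\leq C|\nu|_{1.05}$. If $\sigma(1)=\sigma(p)=0$, then $|\sigma|_1\leq CB^2\|\sigma\|$. For fixed $0<s<s'\leq2$ and $|m-1|\leq1/B$, we have $|S_m\nu|_s\leq C|\nu|_{s'}$.
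\end{lem}

\begin{lem}[The complex coalescent]\label{lem:kernel}
For $b\in I_{10}$, the $N$-linear map $\hK_b$ has norm at most $C$ from $|\cdot|_{0.7}$ to $|\cdot|_{1.1}$, and $|\hK_b\delta_\e-\delta_\e|_{1.1}\leq e^{-cB}$. If $\sigma(1)=\sigma(p)=0$, then $\mathcal L\sigma=N\hK_b(\sigma,\delta_\e,\ldots,\delta_\e)$ satisfies $\|\mathcal L\sigma\|\leq(N^{-1}+o(1))\|\sigma\|$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemma~\ref{lem:norms}, the second component of \eqref{eq:state} is an analytic map from the ball $|\nu-\delta_\e|_{1.1}<c/B$ to $\mathcal B$, bounded by $C$. It vanishes at $\delta_\e$. Its derivative there is the natural map into $\mathcal B$, because $\delta_\e$ and $\partial_m\delta_{m\e}|_{m=1}$ vanish in $\mathcal B$. By Cauchy's estimates it therefore equals $\nu-\delta_\e+O(B^2|\nu-\delta_\e|_{1.1}^2)$. Take $\nu=\hK_b(\delta_\e+\sigma)$ with $\|\sigma\|\leq B^{-4}$ and expand multilinearly. The two lemmas give
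\[
\sigma'=\mathcal L\sigma+O\bigl(e^{-cB}+B^6\|\sigma\|^2\bigr),\qquad b'=e^{-\eps}b\,\bigl(1+O(e^{-cB}+B^2\|\sigma\|)\bigr).
\]
Put $c_1=\min\{c,1\}/2$ and apply Cauchy's estimates, with radius $1$ in $b$ and radius $e^{-c_1B}$ in $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
The first bound holds because $D^2\leq Ce^{0.05B\Psi}$. For the second, let $|F|\leq e^{B\Psi}$ and put
\[
F^\circ=F-F(\e)-\tfrac12\partial_1F(\e)\,(p-1).
\]
Then $\sigma(F)=\sigma(F^\circ)$, and $F^\circ$ vanishes at $\e$ together with all its first derivatives. On $\{D\leq1/B\}$ we have $|F|\leq C$, so $|\partial_1F(\e)|\leq CB$. The Schwarz lemma on complex lines through $\e$ gives $|F^\circ|\leq CB^2D^2$ on this set. Outside it, $|F^\circ|\leq CB^2D^2e^{B\Psi}$ because $|p-1|\leq2D+D^2$. For the third bound, replacing $\x$ by $m\x$ changes $D$ and $E$ by at most $2|m-1|\ell$. Since $\ell\leq1+E$ and $D\leq1+\ell$, it changes $\Psi$ by at most $C(1+\Psi)/B$.
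\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Write $\ell_j,M_j,D_j,E_j,\Psi_j$ for the values at $\x^j$, and put $\y=\x^\omega/N$. Let $\widehat K_bF$ be \eqref{eq:kernel} with the normalisation of $\hK_b$. Let $\mathbf E$ be the expectation under which each edge $xx'$ belongs to $\omega$ independently with probability $1-e^{-|\kappa xx'|}$. Since $|e^z-1|\leq e^{|z|}-1$,
\[
|\widehat K_bF|\leq\exp\Bigl[\sum_{i<j}\bigl(|\kappa|\ell_i\ell_j+|\kappa||1-M_iM_j|-\operatorname{Re}\kappa\bigr)\Bigr]\,\mathbf E\bigl[q^{N-1-r(\omega)}|F(\y)|\bigr].
\]
We have $\ell_i\ell_j+|1-M_iM_j|\leq(1+E_i)(1+E_j)\leq\frac12(1+E_i)^2+\frac12(1+E_j)^2$. Also $|\kappa|-\operatorname{Re}\kappa=O(1/B)$ and $(N-1)|\kappa|\leq|b|\leq4B$. Hence
\begin{equation}\label{eq:major}
|\widehat K_bF|\leq(1+o(1))\,e^{0.1B\sum_j\Psi_j}\,\mathbf E\bigl[q^{N-1-r(\omega)}|F(\y)|\bigr].
\end{equation}

We now bound $\Psi(\y)$. The triangle inequality gives $E(\y)\leq N^{-1}\sum E_j$. Let $G_j$ be the entry of $\x^j$ that is compared with $1$ in the definition of $D_j$, and note that $1+\ell_j\leq D_j+2\min\{1,|G_j|\}$. Let $A=\{j:|G_j|\geq1/100\}$. Let $\mathscr G$ be the event that the $G_j$ with $j\in A$ are pairwise adjacent in $\omega$. Since $|\kappa|\geq B/(4N)$, this event fails with probability at most $N^2e^{-10^{-4}B/(4N)}$. On $\mathscr G$,
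\begin{equation}\label{eq:Dgood}
ND(\y)\leq\sum_{j\in A}D_j+\sum_{j\notin A}(1+\ell_j)\leq1.03\sum_jD_j,
\end{equation}
because $D_j\geq0.99$ for $j\notin A$. In any case $D(\y)\leq1+\ell(\y)\leq2+N^{-1}\sum D_j$. By convexity, $\Psi(\y)\leq1.07N^{-1}\sum\Psi_j+62a\one_{\mathscr G^c}$, and so
\[
0.1\sum\Psi_j+1.1\Psi(\y)\leq0.7\sum\Psi_j+69a\one_{\mathscr G^c}.
\]
Suppose that $|F|\leq e^{1.1B\Psi}$. By the choice of $a$, the contribution of $\mathscr G^c$ to \eqref{eq:major} is at most $e^{-cB}e^{0.7B\sum\Psi_j}$, and that of $\mathscr G$ is at most $Ce^{0.7B\sum\Psi_j}$. This proves the first claim. If every $\x^j$ equals $\e$, then $\mathscr G$ contains only the complete graph, whose term in $\widehat K_bF$ is $(1-e^{-\kappa})^{\binom N2}F(\e)$. This proves the second claim.

For the third claim, let $|F|\leq D^2e^{B\Psi}$ and put $H(\x)=\widehat K_bF(\x,\e,\ldots,\e)$. If $D(\x)\leq1/2$, then $A$ contains every index. On $\mathscr G$ we then have $r(\omega)\geq N-1$, and $D(\y)\leq D(\x)/N$ by the first inequality of \eqref{eq:Dgood}. If $D(\x)>1/2$, then $|H|\leq Ce^{0.7B\Psi}\leq e^{-cB}e^{B\Psi}$. In both cases
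\[
|H|\leq\bigl((N^{-2}+o(1))D^2+\xi^4\bigr)e^{B\Psi},\qquad\text{where }\xi=e^{-cB}.
\]
Thus $|H(\e)|\leq\xi^4$, and Cauchy's estimate with radius $\xi^2$ gives $|\partial_1H(\e)|\leq C\xi^2$. It follows that $|H^\circ|\leq(N^{-2}+o(1))D^2e^{B\Psi}$ when $D\geq\xi$. The Schwarz lemma on lines through $\e$ extends this to $D<\xi$, where $e^{B\Psi}=1+o(1)$. Since $\mathcal L\sigma(F)=N\sigma(H^\circ)$, the claim follows.
\end{proof}

\section{Bounded couplings}\label{sec:bounded}

In this section we treat the end of the flow, where there is no small parameter. By this time almost all the mass of a block may lie in tiny clusters, so that we cannot compare the model directly with one at bounded $\beta$.

\begin{prop}\label{prop:end}
For each large $B$ there exist $\eps_B>0$ and $C_B<\infty$ such that the following holds if $\eps\geq-\eps_B$. If $z=(b,\sigma)$ and $\tilde z=(\tilde b,\tilde\sigma)$ are physical states with $b,\tilde b\in[1,3B]$ and $\|\sigma\|,\|\tilde\sigma\|\leq1$, then
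\[
1\leq X(z)\leq C_B\qquad\text{and}\qquad|X(z)-X(\tilde z)|\leq C_B\dist(z,\tilde z).
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $B$. The lower bound holds because $X(z)\geq b$. We absorb the coupling into the masses by putting $\mu=S_{\sqrt{b/\zeta}}(\delta_\e+\sigma)$, which is a probability measure on non-negative lists. Let $\rho=e^{-\eps/2}$, $\mathcal Q\mu=S_\rho\cK_1\mu$ and $R\mu=\mathcal Q\mu/\mathcal Q\mu(1)$. Then $X(z)=\zeta\lim_nL^{\alpha n}(R^n\mu)(p)$.

Let $[\cdot]_k$ be the norm with weight $e^{s_k\ell^2}$, where $s_k=\zeta(1+L^{\alpha k})$. For complex $b$ with $|b|\leq4B$ we have $2|b|\ell^2\leq8B+B\Psi$. By Lemma~\ref{lem:norms} and Cauchy's estimate in $b$, the map $z\mapsto\mu$ is therefore bounded and Lipschitz into $[\cdot]_0$.

For $\kappa=1$, the absolute values of the coefficients in \eqref{eq:kernel} sum to at most $\exp((N-1)\sum\ell_j^2)$. Moreover $\ell(\rho\x^\omega/N)^2\leq L^{-\alpha}\sum\ell_j^2$ and $L^{-\alpha}s_{k+1}+N-1=s_k$. So the $N$-linear map defining $\mathcal Q$ has norm at most $1$ from $[\cdot]_k$ to $[\cdot]_{k+1}$. For probability measures on non-negative lists we have $\mathcal Q\mu(1)\geq1$, since $r(\omega)\leq|\omega|$ and $1+(e^u-1)/q\geq e^{u/q}$. Hence $R$ is bounded and Lipschitz from $[\cdot]_0$ to $[\cdot]_1$ on bounded sets of such measures, and
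\begin{equation}\label{eq:crude}
[\mu_k]_k\leq C^{N^k},\qquad\text{where }\mu_k=R^k\mu.
\end{equation}

\emph{Step 1: Near the zero list.} Let $[\cdot]'$ have weight $\ell^2e^{s_0\ell^2}$. Then $[\tau]'\leq C[\tau]_1$, and the Schwarz lemma gives $[\tau]_0\leq C[\tau]'$ when $\tau(1)=0$. For small such $\tau$ we thus have
\[
R(\delta_0+\tau)=\delta_0+NS_{\rho/N}\tau+O\bigl(([\tau]')^2\bigr).
\]
The linear term has norm at most $L^{-\alpha}[\tau]'$, and its value on $p$ is exactly $L^{-\alpha}\tau(p)$. So on a small complex ball the $n$th iterate is $\delta_0+O(L^{-\alpha n})$, and $L^{\alpha n}R^n(\delta_0+\tau)(p)$ converges uniformly. The limit is bounded and analytic, hence Lipschitz on a smaller ball. It now suffices to make $[\mu_n-\delta_0]_0$ smaller than any given constant, with $n$ and $\eps_B$ independent of $z$ and $\alpha$.

\emph{Step 2: Large clusters have bounded total mass.} Suppose that $\eps\geq-1/k$, so that $s_k\geq cN^k$. The constants in the rest of the proof do not depend on $k$. For $r\geq0$ consider the test function
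\[
\Phi_r(\x)=\prod_i(e^{rx_i}-rx_i)=\sum_{n\geq0}r^n\phi_n(\x).
\]
Since $|\Phi_r|\leq e^{r\ell}\leq e^{r^2/(4s_k)}e^{s_k\ell^2}$, the bound \eqref{eq:crude} gives $\mu_k(\Phi_r)\leq\exp(CN^k+Cr^2N^{-k})$. On non-negative lists, $\log\Phi_r\asymp\sum\min\{rx_i,r^2x_i^2\}$. Taking $r=N^k$, we see that $U=\sum\min\{x_i,N^kx_i^2\}$ satisfies
\begin{equation}\label{eq:U}
\mu_k(e^{cN^kU})\leq e^{CN^k}.
\end{equation}
For $r\leq N^k$ we have $\log\Phi_r\leq CrU$. If $r$ is at most a small multiple of $N^k$, Jensen's inequality therefore gives $\mu_k(\Phi_r)\leq e^{Cr}$. Combining the two ranges,
\begin{equation}\label{eq:Phi}
\mu_k(\Phi_r)\leq\exp(Cr+Cr^2N^{-k})\qquad\text{for all }r\geq0.
\end{equation}

\emph{Step 3: Small clusters can be deleted.} Let $F$ be a test function with $|F|\leq e^{s_0\ell^2}$. Its Taylor series contains only monomials $\prod x_i^{n_i}$ in which no $n_i$ equals $1$. If $\sum n_i=n$, Cauchy's estimate with radii $n_i/\sqrt n$ bounds the coefficient by $A_n/\prod n_i!$, where $A_n=(e^{s_0}\sqrt n)^n$. So if $\x'$ is obtained by deleting entries from a non-negative list $\x$, then
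\begin{equation}\label{eq:delete}
|F(\x)-F(\x')|\leq\sum_{n\geq2}A_n\bigl(\phi_n(\x)-\phi_n(\x')\bigr).
\end{equation}
Taking $r=2e^{s_0+1}\sqrt n$ in \eqref{eq:Phi} gives $A_n\mu_k(\phi_n)\leq2^{-n}e^{C\sqrt n}$ for all $n$, provided that $k$ is large. In particular $[\mu_k]_0\leq C$.

Let $C_1$ be a large constant. Form $\x'$ by deleting all entries smaller than $N^{-k}$, and by deleting every entry if $U>C_1$. Then $\ell(\x')\leq C_1$. Let $\mu_k'$ be the law of $\x'$ under $\mu_k$. Each difference $\phi_n(\x)-\phi_n(\x')$ is at most $\Phi_1(\x)-\Phi_1(\x')$. This is $O(N^{-k})$ when $U\leq C_1$, and its integral over $\{U>C_1\}$ tends to zero by \eqref{eq:U}. Dominated convergence in \eqref{eq:delete} shows that $[\mu_k-\mu_k']_0\to0$ as $k\to\infty$, uniformly in $z$ and in $\eps\geq-1/k$.

\emph{Step 4: Comparison with percolation.} Suppose that $\eps\geq-1/j$. The measure $R^j\mu_k'$ is the law of the rescaled cluster masses in a random-cluster model on the entries of $N^j$ random lists, each of mass at most $C_1$. Given these lists, the model is dominated by percolation with the same couplings, because $q\geq1$. We enlarge the clusters further by merging each list into one vertex of mass $C_1$. The result is dominated by percolation on $\Lambda_j$ with $\alpha=d$ and $\beta=eC_1^2N^2$. This model has finite susceptibility \cite{GH,EHK}, so $(R^j\mu_k')(p)\leq CN^{-j}$.

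Under $R^j\mu_k'$ we have $\ell\leq2C_1$, and $\phi_n\leq p\,\ell^{n-2}/(n-2)!$ on non-negative lists. So \eqref{eq:delete} with $\x'=0$ gives $[R^j\mu_k'-\delta_0]_0\leq CN^{-j}$. Choose $j$ large, then $k\geq j$ large, and put $\eps_B=1/k$. Since $R^j$ is Lipschitz on bounded sets, $[\mu_{k+j}-\delta_0]_0$ is as small as we wish.
\end{proof}

\section{Large couplings}\label{sec:large}

In this section we assume that $|\eps|\leq e^{-c_2B}$, where $c_2=c_1/10$. In this regime the flow is too slow for Proposition~\ref{prop:step} to determine its speed. Put $k=\lceil50B\rceil$ and
\[
f_0(b)=be^{-\eps-v(b)},\qquad V(b)=|\eps|+e^{-b}.
\]
We first attach to each state $z$ an effective coupling $h(z)$, such that $z$ and $(h(z),0)$ have almost the same future. We then compute how $h$ evolves.

\begin{prop}\label{prop:reduce}
There is an analytic function $h$ on $\cD_6$ with the following properties, in which $f(b)=h(\cR(b,0))$.
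\begin{enumerate}
\item[(a)] $h(b,0)=b$, $|h-b|+|\partial_bh-1|\leq e^{-cB}$, and $\|\partial_\sigma h\|\leq CB^5$.
\item[(b)] $\frac12|h(z)-h(\tilde z)|\leq\dist(\cR^kz,\cR^k\tilde z)\leq2|h(z)-h(\tilde z)|+e^{-14B}$.
\item[(c)] If $h(z)=h(\tilde z)$, then $\dist(\cR^nz,\cR^n\tilde z)\leq2(3/4)^{n-i}\dist(\cR^iz,\cR^i\tilde z)$ for $0\leq i\leq n\leq k$.
\item[(d)] In the coordinates $(h,\sigma)$, for $h\in I_3$ and $\|\sigma\|\leq\frac34e^{-c_1B}$, the map $\cR$ has the form $h'=f(h)+G(h,\sigma)$, $\sigma'=\Sigma(h,\sigma)$, where
\[
|G|+\|DG\|+\|D^2G\|\leq e^{-10B},\quad\|\partial_\sigma\Sigma\|\leq0.7,\quad\|\partial_h\Sigma\|\leq e^{-cB},\quad\|D^2\Sigma\|\leq e^B.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:identify}
For real $b\in I_3$, the function $f-f_0$ and its first two derivatives are $O(V(b)e^{-(1+c)b})$.
\end{prop}

All our constructions commute with complex conjugation. So $h$ is real on \textbf{real states}, those for which $b$ is real and $\sigma$ is a limit of real measures on real lists.

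\subsection{Reduction to one dimension}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
By Proposition~\ref{prop:step} and \eqref{eq:lip}, the first $k+1$ iterates of $\cR$ map $\cD_8$ into $\cD_9$, change the coupling by at most $e^{-cB}$, and are $2$-Lipschitz. Let $u(z)$ be the coupling of $\cR^kz$, and let $u_0(b)=u(b,0)$. On $I_7$ we have $u_0'=1+O(e^{-cB})$. So $u_0$ is injective there, and its image contains $I_{6.5}$ by Rouch\'e's theorem. Define $h=u_0^{-1}\circ u$. This gives (a) and the first inequality of (b).

Suppose that $z,\tilde z\in\cD_8$ and $u(z)=u(\tilde z)$. Let $(x_n,\tau_n)$ be the difference of their $n$th iterates. By Proposition~\ref{prop:step}, the inequality $|x_n|>B^5\|\tau_n\|$ implies the same inequality at time $n+1$. Since $x_k=0$, it fails for every $n\leq k$. Proposition~\ref{prop:step} then gives $\|\tau_{n+1}\|\leq\frac34\|\tau_n\|$, which proves (c).

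Apply this to $z$ and $(h(z),0)$. Their $k$th and $(k+1)$th iterates are within distance $\frac12e^{-14B}$. This gives the second inequality of (b), and shows that $|h\circ\cR-f\circ h|\leq e^{-14B}$ on $\cD_4$. By (a), $b$ is an analytic function of $(h,\sigma)$. Part (d) now follows from Cauchy's estimates, the chain rule, and Proposition~\ref{prop:step}.
\end{proof}

\subsection{Partitions of small cost}

Two disjoint half-spaces $H,H'$ are \textbf{twins} if they are children of the same block, or if one is a child of a block and the other is the complement of that block. In either case $J(H,x)=J(H',x)$ for every $x\notin H\cup H'$. If $H$ and $H'$ lie in different classes, then each such $x$ is separated from one of them. Therefore:
\begin{equation}\label{eq:twin}
\text{a partition of a set $W$ that separates twins $H,H'\subseteq W$ costs at least $J(H,W\setminus H)$.}
\end{equation}
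We say that a partition is \textbf{supported} in $\Lambda_K$ if its finite classes lie in $\Lambda_K$.

\begin{lem}\label{lem:partitions}
\begin{enumerate}
\item[(a)] Every non-trivial partition has cost at least $1$, with equality only for the partitions $\{Q,Q^c\}$ with $Q$ a block.
\item[(b)] For $s,K\geq1$, at most $e^{CKs}$ partitions supported in $\Lambda_K$ have cost at most $s$, and each has at most $2s$ classes.
\item[(c)] There is $0<\delta_0<1$ such that no cost lies in $(1,1+\delta_0)\cup(2,2+\delta_0)$. The set $\mathscr E$ is finite.
\end{enumerate}
Here $C$ and $\delta_0$ depend only on $N$.
\end{lem}

\begin{proof}
Call a block \emph{pure} if it lies in one class. A minimal impure block has two children in different classes, so \eqref{eq:twin} gives the bound in (a). Equality forces all other points to lie in a single class, shared with one of these two children. Applying (a) to each class and its complement gives $|\pi|\leq2\cost(\pi)$ for non-trivial $\pi$.

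Consider the tree in which each block is joined to its children. A \emph{colouring} assigns a class to every block and agrees with $\pi$ on the $0$-blocks. A \emph{kink} is an edge of the tree whose ends have different colours. Colour each pure block by its class. Colour each impure block by the class of a pure child if it has one, and arbitrarily otherwise.

Call a block \emph{costly} if two of its children and grandchildren are pure and in different classes. Such a block accounts for separated pairs of total weight at least $N^{-3}$, and each pair is counted at most twice. So there are at most $2N^3\cost(\pi)$ costly blocks. Call a block \emph{branching} if it has at least two impure children. Minimal impure blocks are costly, so there are no more branching blocks than costly ones. If an impure block is neither costly nor branching, and its impure child is not branching, then it has the same colour as all its children. Hence there are at most $6N^4\cost(\pi)$ kinks. If $\pi$ is supported in $\Lambda_K$, there are at most $CN^K$ choices for the position of each kink and for the colour below it. This proves (b).

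For (c), take a sequence of non-trivial partitions whose costs converge to a limit of at most $2$. Choose colourings with as few kinks as possible. Along a subsequence, the kinks split into a fixed number of groups, of bounded diameter and at mutual distances tending to infinity. For each group, keep the colours on the subtree that it spans, and extend them to be constant on the branches leaving this subtree. This defines a partition whose cost lies in a fixed finite set. By minimality this partition is non-trivial, and it has the form $\{Q,Q^c\}$ only if the group is a single kink.

The pairs of points whose path in the tree meets two groups have total weight tending to zero. So the original cost differs from the sum of the costs of the groups by a quantity tending to zero. By (a), there are two possibilities. Either there is one group, and the costs along the subsequence are eventually constant. Or there are two single kinks, and the partitions are eventually distant pairs, whose costs are less than $2$. This proves the existence of $\delta_0$. It also shows that the kinks of a member of $\mathscr E$ have bounded diameter. One of them lies on the ray from the origin, and one is incident to a $0$-block. So $\mathscr E$ is finite.
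\end{proof}

\begin{remark}\label{rem:Dyson}
Let $N=q=2$, so that only partitions with two classes contribute to \eqref{eq:v}. Take one that is not of the form $\{Q,Q^c\}$. Its maximal pure half-spaces are the leaves of a finite cubic tree. This tree has at least two disjoint pairs of twin leaves, and each pair is separated. Let $P_i$ be the union of the $i$th pair. The separated pairs of points that meet $P_i$ have weight $1$, and those that meet both $P_i$ and $P_j$ have weight $J(P_i,P_j)/2$. So three twin pairs force a cost of at least $9/4$. Suppose that there are exactly two. If the remaining leaves meet both classes, the cost is at least $2-\frac18+\frac14$. If they lie in one class, we have a distant pair. If there are none, the cost is $3/2$. The members of $\mathscr E$ of this last type have finite class $\Lambda_2\setminus\{x\}$ with $x\in\Lambda_2\setminus\{0\}$. This gives \eqref{eq:Dyson}.
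\end{remark}

\subsection{The effective coupling}\label{sec:identify}

Fix a real $b\in I_4$, put $y=e^{-b}$, and define $w$ by $f(b)=be^{-\eps-w}$. Our aim is to show that $w$ is close to $v(b)$. Let $0<\delta\leq\delta_0$ be a small constant depending on $N$ and $q$, and put
\[
K=\lfloor\delta b\rfloor,\qquad\eta=\delta/10,\qquad a=\min\{\eta/10,\,10^{-7}/N\}.
\]
We write $\preceq$ for an inequality that holds up to a factor $B^C$.

Let $e^{-\Theta}$ be the probability that $0$ is connected to $\partial$ in the random-cluster model in which $\Lambda_K^c$ is contracted to a vertex $\partial$. Define $e^{-\widetilde\Theta(w)}$ in the same way after contracting each $1$-block, multiplying the couplings to $\partial$ by $e^{-w/2}$, and multiplying all other couplings by $e^{-w}$. The next lemma says that $w$ can be read off from this small box.

\begin{lem}[Matching]\label{lem:match}
We have $|w|\preceq y^{1-\eta}$ and $w/2=\Theta-\widetilde\Theta(w)+O(y^{2+c})$.
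\end{lem}

We first use the lemma to compute $w$.

\begin{proof}[Proof of Proposition~\ref{prop:identify}]
For a partition $\pi$ of a finite weighted graph, let $-\log y_\pi$ be the total coupling of the pairs that it separates. Then
\[
\mathbb P(0\nleftrightarrow\partial)=\frac{q\sum'_\pi(q-2)_{|\pi|-2}\,y_\pi}{\sum_\pi(q-1)_{|\pi|-1}\,y_\pi},
\]
where the prime restricts the sum to partitions separating $0$ from $\partial$. For integers $q\geq2$ this is the Edwards--Sokal identity, and both sides are rational in $q$.

In our graphs, the couplings are $bJ$ multiplied by $1+O(K|\eps|+|w|)$. By Lemma~\ref{lem:partitions}(b), the partitions of cost at least $s\geq1$ contribute at most $e^{CKs}y^s$ to either sum, where $C=C(N,q)$. Write $y_Q$ for the weight of $\{Q,Q^c\}$. If $\delta$ is small enough, parts (a) and (c) of that lemma give
\begin{equation}\label{eq:expand}
\Theta=q\sideset{}{'}\sum_{\cost(\pi)\leq2}(q-2)_{|\pi|-2}\,y_\pi-q(q-1)\sum_{Q\ni0}\sum_{Q'}y_Qy_{Q'}+\frac{q^2}2\Bigl(\sum_{Q\ni0}y_Q\Bigr)^2+O(y^{2+\delta_0/2}).
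\end{equation}
Here all blocks and partitions are supported in $\Lambda_K$, and the terms other than the $qy_{\Lambda_i}$ have total absolute value $O(y^{1+\delta_0/2})$. The same expansion holds for $\widetilde\Theta(w)$, with the $0$-blocks and the partitions that split a $1$-block omitted.

Below, $\approx$ denotes equality up to $O(V(b)y^{1+c})$. When $\eps=0$, a fraction $N^{i-K}$ of the coupling between $\Lambda_i$ and its complement goes to $\partial$. Therefore
\begin{equation}\label{eq:shift}
\widetilde\Theta(w)-\widetilde\Theta(0)\approx qybw\sum_{i=1}^K\bigl(1-\tfrac12N^{i-K}\bigr)\approx qybw\Bigl(K-\frac N{2(N-1)}\Bigr).
\end{equation}

In $\Theta-\widetilde\Theta(0)$, the terms of \eqref{eq:expand} cancel exactly unless they involve a $0$-block or a split $1$-block. The term $qy_{\Lambda_0}$ equals $qy$. In all the other remaining terms we may set $\eps=0$, at a total cost of $O(b^2|\eps|y^{1+\delta_0/2})$. These terms consist of the sum over $\mathscr E$, the diagonal term $q(1-q/2)y^2$, and terms indexed by unordered pairs of distinct blocks, at least one of which is a $0$-block. (A distant pair determines its two blocks, since $(H\cup H')^c$ is not a union of two half-spaces when $r\geq3$.) With $x=bN^{-r}$, a pair of blocks at distance $r$ contributes $qy^2$ times
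\[
\one_{r\geq3}\bigl(e^{2x}+(q-2)e^x\bigr)-(q-1)\qquad\text{or}\qquad\one_{r\geq3}(q-2)e^x-(q-2),
\]
according as one or both of the blocks contain the origin.

There is one pair of the second kind for each $r\leq K$. In a pair of the first kind, one block is an $(l-i)$-block in $\Lambda_l\setminus\Lambda_{l-1}$ with $i\geq1$, for which there are $(N-1)N^{i-1}$ choices. The other is $\Lambda_{l+j}$ or $\Lambda_{l-1-j}$ with $j\geq0$, and $r=i+j$. In each case, $l$ is fixed by the requirement that one block be a $0$-block. The pair lies in $\Lambda_K$ if $i+j\leq K$ in the first case, and if $\max\{i,j+1\}\leq K$ in the second. So there are $2(N^r-1)$ pairs of the first kind for each $r\leq K$. Those with $r>K$ contribute $qy^2(qx+O(x^2))$ each, and the sum of $N^{-r}$ over them is
\[
\frac{N-1}N\sum_{j<K}jN^{-j}=\frac1{N-1}+O(KN^{-K}).
\]
Altogether,
\begin{equation}\label{eq:difference}
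\Theta-\widetilde\Theta(0)\approx q\sum_{\pi\in\mathscr E}(q-2)_{|\pi|-2}\,y^{\cost(\pi)}+qy^2\Bigl[1-\frac q2+\frac{qb}{N-1}+\sum_{r=1}^K\bigl(\one_{r\geq3}\,g_r(b)-g_r(0)\bigr)\Bigr].
\end{equation}

By Lemma~\ref{lem:match}, $w/2$ is approximately \eqref{eq:difference} minus \eqref{eq:shift}. This first gives $w=2qy+O(y^{1+c})$. Substituting this into \eqref{eq:shift} and comparing with \eqref{eq:v} gives $w\approx v(b)$.

We have proved the required bound on $f-f_0$ at the real points of $I_4$. This function is also analytic and bounded on $I_5$. Apply the two-constants theorem to the two halves of the unit disc about a real $b\in I_3$. Since $V(b)\geq y$, it extends the bound, with a smaller $c$, to a disc of constant radius. Cauchy's estimates then bound the derivatives.
\end{proof}

It remains to prove the matching lemma. The error there is a product of three small factors. The two models that we compare differ by about $y$, a further scale detects their difference with probability about $y$, and the difference is forgotten at an exponential rate.

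\begin{proof}[Proof of Lemma~\ref{lem:match}]
Put $t_n=be^{-\eps n}$, and let $\nu_n$ be as in Section~\ref{sec:framework}. Let $\tilde\nu_1=\delta_{e^{-w/2}\e}$, and let $\tilde\nu_{n+1}$ be the probability measure proportional to $\hK_{t_n}\tilde\nu_n$. The states of $(t_n,\nu_n)$ and $(t_n,\tilde\nu_n)$ are $z_n=\cR^n(b,0)$ and $\tilde z_n=\cR^{n-1}(f(b),0)$, and $h(z_1)=h(\tilde z_1)$. For $n\leq k+1$ the dilations $m$ in \eqref{eq:state} are $1+O(e^{-cB})$. By Lemma~\ref{lem:norms} and Cauchy's estimate in $m$, these measures are within $e^{-cB}$ of $\delta_\e$ in $|\cdot|_{0.7}$, and their distances in this norm are $\preceq$ the distances between the corresponding states.

Fix $j$ with $N^{-j}\leq\eta/2$. On blocks of level at most $2j+1$, the random-cluster measure has bounded density with respect to percolation, there are boundedly many cuts, and setting $\eps=0$ changes the total coupling of each cut by $o(1)$.

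\emph{Step 1: The smallest scale.} Let $|t-b|\leq1$, and consider percolation on $\Lambda_{j+1}$ with parameter $t$ in place of $b$. By \eqref{eq:twin} and a union bound over cuts, every $1$-block lies in a single cluster except with probability $O(y^{1-\eta/2})$. On this event, contracting the $1$-blocks changes neither the clusters nor their number. So the law of the cluster densities in $\Lambda_{j+1}$ at parameter $t$ is within total variation distance $O(y^{1-\eta/2})$ of that in $\Lambda_j$ at parameter $e^{-\eps}t$. Both laws live on lists with $E=0$ and $D\leq2$, so their distance in $|\cdot|_{1.1}$ is $O(y^{1-\eta})$. By Lemma~\ref{lem:kernel} both are within $e^{-cB}$ of $\delta_\e$ in this norm, where \eqref{eq:state} is $B^C$-Lipschitz. Hence
\begin{equation}\label{eq:UV}
\dist\bigl(\cR^{j+1}(t,0),\cR^j(e^{-\eps}t,0)\bigr)\preceq y^{1-\eta}.
\end{equation}

Recall that the first $k+1$ iterates of $\cR$ are $2$-Lipschitz. Taking $t=b$ and using Proposition~\ref{prop:reduce}(b), we obtain $|f(b)-e^{-\eps}b|\preceq y^{1-\eta}$. This is the claimed bound on $w$. It follows that $\dist(z_{j+1},\tilde z_{j+1})\preceq y^{1-\eta}$, and Proposition~\ref{prop:reduce}(c) gives
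\begin{equation}\label{eq:close}
|\nu_n-\tilde\nu_n|_{0.7}\preceq y^{1-\eta}(3/4)^n\qquad\text{for }j<n\leq k+1.
\end{equation}
Let $\nu_n^*$ be the law of the cluster densities in $\Lambda_j$ at parameter $t_{n-j}$. Telescoping \eqref{eq:UV} over $t=t_0,\ldots,t_{n-j-1}$ gives, for the same $n$,
\begin{equation}\label{eq:star}
|\nu_n-\nu_n^*|_{0.7}\preceq y^{1-\eta}.
\end{equation}

\emph{Step 2: The largest scale.} Define the test function
\[
Z_t(\x)=e^{-t+t(1-M(\x))/q}\sum_A\prod_{i\in A}\frac{e^{tx_i}-1}q,
\]
where $A$ ranges over sets of indices. Define $Y_t$ in the same way, with each term multiplied by $\sum_{i\in A}x_i$. Then $|Z_t|\leq e^{tE}$ and $|Y_t|\leq\ell e^{tE}$, and both functions equal $1/q+O(e^{-t})$ at $\e$. If $\nu$ is a law of cluster masses with deterministic sum, then $\nu(Y_t)/\nu(Z_t)$ is the expected mass connected to an extra vertex $\partial$, to which a cluster of mass $x$ has coupling $tx$.

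Let $\Gamma_{n,i}(\nu)=\log[\nu'(Y_{t_{n+i}})/\nu'(Z_{t_{n+i}})]$, where $\nu'$ is obtained from $\nu$ by applying $\hK_{t_n},\ldots,\hK_{t_{n+i-1}}$ in turn. For $i\leq j+1$, Lemma~\ref{lem:kernel} shows that $\Gamma_{n,i}$ is bounded and analytic on a ball of constant radius about $\delta_\e$ in $|\cdot|_{0.7}$. We claim that $\Gamma=\Gamma_{n,j+1}-\Gamma_{n,j}$ satisfies
\begin{equation}\label{eq:IR}
|D\Gamma(\nu_n^*)\tau|\leq Cy^{1-\eta}|\tau|_{0.7}\qquad\text{for }j<n\leq k-j.
\end{equation}

Let $i\in\{j,j+1\}$. Consider $\Lambda_{j+i}$ at parameter $t_{n-j}$, with its complement contracted to $\partial$. Replace $\Lambda_j$ by one vertex for each of the $\#\x$ non-zero entries $x$ of a list $\x$. This vertex has mass $x$, and its couplings $J_e$ to the vertices outside $\Lambda_j$ are $x$ times those of $\Lambda_j$, so that they sum to $t_nx$. Each vertex of $\Lambda_{j+i}\setminus\Lambda_j$ has mass $N^{-j}$. Let $\omega$ be percolation on the edges outside $\Lambda_j$, and let $\omega'$ range over sets of new edges. Put
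\[
\mathcal Z_i(\x)=e^{-t_n+t_n(1-M(\x))/q}\,\mathbb E\sum_{\omega'}q^{\#\text{clusters of }\omega\cup\omega'-\#\x}\prod_{e\in\omega'}(e^{J_e}-1).
\]
Define $\mathcal Y_i$ by inserting $N^{-i}$ times the mass connected to $\partial$. Up to a common constant, these are the multilinear forms defining $\nu'(Z_{t_{n+i}})$ and $\nu'(Y_{t_{n+i}})$, with one input $\delta_\x$ and the other $N^i-1$ inputs equal to $\nu_n^*$. By symmetry,
\[
D\Gamma_{n,i}(\nu_n^*)\delta_\x=N^i\Bigl(\frac{\mathcal Y_i(\x)}{\nu_n^*(\mathcal Y_i)}-\frac{\mathcal Z_i(\x)}{\nu_n^*(\mathcal Z_i)}\Bigr).
\]
For each $\omega$, the terms of $\mathcal Z_i$ and $\mathcal Y_i$ have total absolute value at most $C(1+\ell)e^{t_nE}\leq Ce^{0.7B\Psi}$. We also have $\nu_n^*(\mathcal Z_i)\geq q^{-N^j}$, and $\nu_n^*(\mathcal Y_i)/\nu_n^*(\mathcal Z_i)=1-O(y)$ by Lemma~\ref{lem:partitions}(a). Thus
\[
D\Gamma_{n,i}(\nu_n^*)\delta_\x=\frac{N^i(\mathcal Y_i-\mathcal Z_i)(\x)}{\nu_n^*(\mathcal Z_i)}+O\bigl(ye^{0.7B\Psi(\x)}\bigr).
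\]
The numerator is obtained from $\mathcal Z_i$ by inserting $M(\x)-1$ minus the mass not connected to $\partial$.

The graph for $i=j$ is obtained from the graph for $i=j+1$ by identifying $\Lambda_{2j+1}\setminus\Lambda_{2j}$ with $\partial$. If $\omega$ connects every vertex of this annulus to $\partial$, then the terms for $i=j$ and $i=j+1$ agree, both in the numerator and in $\mathcal Z_i$. Otherwise there is a closed cut that either splits a $2j$-block $Q$ of the annulus or separates such a block from $\partial$. In both cases it separates a pair of twins, one of which is a block $H\subseteq Q$. By \eqref{eq:twin} with $W=\Lambda_j^c$, it costs at least $1-J(Q,\Lambda_j)\geq1-\eta$. So this event has probability $O(y^{1-\eta})$. We conclude that the test function $\x\mapsto D\Gamma(\nu_n^*)\delta_\x$ is bounded by $Cy^{1-\eta}e^{0.7B\Psi}$, which is \eqref{eq:IR}.

\emph{Step 3: Summing over scales.} The second derivative of $\Gamma$ is bounded near $\delta_\e$. By \eqref{eq:close}, \eqref{eq:star} and \eqref{eq:IR}, its first derivative is therefore $\preceq y^{1-\eta}$ on the segment from $\nu_n$ to $\tilde\nu_n$. Put $e_n=\Gamma_{n,0}(\nu_n)-\Gamma_{n,0}(\tilde\nu_n)$. Then
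\[
|e_{n+j+1}-e_{n+j}|=|\Gamma(\nu_n)-\Gamma(\tilde\nu_n)|\preceq y^{2-2\eta}(3/4)^n,
\]
and $|e_{k+1}|\leq y^3$ by \eqref{eq:close}. Summing gives $|e_K|\preceq y^{2-2\eta}(3/4)^K+y^3$. This is $O(y^{2+c})$ because $2\eta<\delta\log(4/3)$. Finally, $e_K=-\Theta+w/2+\widetilde\Theta(w)$.
\end{proof}

\section{The case $\alpha\geq d$}\label{sec:above}

In this section we prove Theorem~\ref{thm:main} by showing that the susceptibility almost satisfies a functional equation. For later use we allow $\eps$ to be slightly negative. From now on $\eps\geq-\eps_0$, where $\eps_0>0$ is a small constant.

\begin{prop}\label{prop:functional}
Suppose that $b$ is large and $\eps\geq-e^{-b}$. Define $\tilde b$ by $T(\tilde b)=T(b)-1$. Then $X(b,0)<\infty$ and
\[
\log X(b,0)=\log X(\tilde b,0)+\alpha\log L+O\bigl(V(b)e^{-cb}\bigr).
\]
\end{prop}

The hypothesis on $\eps$ ensures that $\eps+v(t)\asymp V(t)$ and $T'(t)\asymp1/(tV(t))$ for $b_0-1\leq t\leq b+1/20$. We need to know how much the rest of the flow amplifies a small perturbation. The answer is essentially the reciprocal of the initial speed.

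\begin{lem}\label{lem:stable}
There is a constant $C_*$ such that the following holds if $\eps\geq-e^{-2B}$. Let $z,\tilde z$ be physical states with couplings in $[1,2B+1/100]$ and with $\|\sigma\|,\|\tilde\sigma\|\leq\frac34e^{-c_1B}$. If
\[
\Delta:=e^{C_*\log^2B}\,\frac{\dist(z,\tilde z)}{V(2B)}\leq1,
\]
then $X(z)$ and $X(\tilde z)$ are finite and $|\log X(z)-\log X(\tilde z)|\leq\Delta$.
\end{lem}

\begin{proof}
Iterate both states until the coupling $b$ of the first is less than $B$. We claim that this takes finitely many steps, and that $\dist/V(b)$ grows by a factor of at most $B^C$ during this stage.

If $\eps>e^{-c_2B}$, each step multiplies the coupling by at most $e^{-\eps/2}$. So there are $O(e^{c_2B})$ steps, and the claim follows from \eqref{eq:lip}, since $V$ is decreasing.

Otherwise $|\eps|\leq e^{-c_2B}$, and we use the coordinates $(h_n,\sigma_n)$ and $(\tilde h_n,\tilde\sigma_n)$ of Proposition~\ref{prop:reduce}. Put $s(h)=h-f_0(h)$ and $V_n=V(h_n)$. Then $s\asymp BV$ and $|s'|+|s''|\leq CBV$. By Propositions~\ref{prop:reduce} and~\ref{prop:identify},
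\[
h_n-h_{n+1}=s(h_n)\bigl(1+O(e^{-cB})\bigr).
\]
Hence the stage ends, $\sum_nV_n\leq C$, and Taylor's theorem gives $s(h_{n+1})=s(h_n)\bigl(f_0'(h_n)+O(e^{-cB}V_n)\bigr)$. Put $m_n=\max\{|h_n-\tilde h_n|,\|\sigma_n-\tilde\sigma_n\|\}$. As long as $m_n\leq s(h_n)$, the same two propositions give
\[
m_{n+1}\leq\bigl(f_0'(h_n)+O(e^{-cB}V_n)\bigr)m_n.
\]
So $m_n/s(h_n)$ at most doubles during the stage, and by induction it stays below $1$. This proves the claim.

Let $B_0$ be a large constant. If $b>2B_0$ at the end of the stage, start a new stage with $b/2$ in place of $B$. This can only decrease the norms, so the bounds on $\sigma$ and $\tilde\sigma$ persist. After $O(\log B)$ stages we have $b\leq2B_0$, and $\dist/V(b)$ has grown by a factor $e^{O(\log^2B)}$. If $C_*$ is large, the two orbits therefore stay close enough for the argument to apply at every stage. We conclude by \eqref{eq:X} and Proposition~\ref{prop:end}, applied with $B_0$.
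\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
Put $W(s)=\eps+v(e^s)$ and $s=\log b$. By Taylor's theorem,
\begin{align}
T(b)-T(f_0(b))&=\int_{s-W(s)}^s\frac{du}{W(u)}-\frac12\log\frac{W(s)}{W(s-W(s))}\notag\\
&=1+O\bigl(\sup|W'|^2+|W(s)|\sup|W''|\bigr),\label{eq:abel}
\end{align}
since the two terms $\pm W'(s)/2$ cancel. The suprema are over the range of integration, and they are $O(b^2e^{-f_0(b)})$. We have $f_0(b)\geq cb$. Considering separately $\eps\leq1/b$ and $\eps>1/b$, we also have $e^{-f_0(b)}\leq CV(b)$. So the error in \eqref{eq:abel} is $O(V(b)e^{-cb})$, and $\tilde b=f_0(b)+O(V(b)^2e^{-cb})$.

Put $B=b/2$, $z=\cR(b,0)$ and $\tilde z=(\tilde b,0)$. If $\eps>e^{-c_2B}$, Proposition~\ref{prop:step} gives $\dist(z,\tilde z)=O(V(b)^2e^{-cb})$, because $2c_2<c_1/2$. Otherwise, Propositions~\ref{prop:reduce}(b) and~\ref{prop:identify} give the same bound on $\dist(\cR^kz,\cR^k\tilde z)$. In either case the claim follows from Lemma~\ref{lem:stable} and \eqref{eq:X}.
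\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $F$ by $F(T(b))=\log X(b,0)-\alpha T(b)\log L$. Since $b-\tilde b\geq cV(b)$, Proposition~\ref{prop:functional} gives
\[
|F(T(b))-F(T(b)-1)|\leq C\int_{\tilde b}^be^{-ct}\,dt
\]
for all large $b$ with $\eps\geq-e^{-b}$. On any fixed interval $b_0\leq b\leq b_1$, Proposition~\ref{prop:end} shows that $F(T(b))$ is continuous and bounded uniformly in $\alpha$, provided that $\eps_0$ is small enough. Summing the last display therefore shows that
\begin{equation}\label{eq:bounded}
X(b,0)\asymp L^{\alpha T(b)}\qquad\text{whenever }b\geq b_0\text{ and }\eps\geq-e^{-b}.
\end{equation}
If $\eps\geq0$, it also shows that $F(t+n)$ converges locally uniformly, as the integer $n$ tends to infinity, to a continuous $1$-periodic function $\log P_\alpha(t)$. This function is bounded uniformly in $\alpha$, and $F(T(b))=\log P_\alpha(T(b))+O(e^{-cb})$. The theorem follows from \eqref{eq:X}.
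\end{proof}

\section{The case $\alpha<d$}\label{sec:below}

In this section $\eps<0$ is small. The estimate \eqref{eq:bounded} covers all $b\leq\log(1/|\eps|)$, and $b_*=\log(2q/|\eps|)+o(1)$. What remains is a bounded window about $b_*$, in which $\cR$ has an unstable fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Put $B=2b_*/3$ and $R=1+\log(2q)$, so that $|\eps|\asymp e^{-3B/2}$. We work with real states, in the coordinates of Proposition~\ref{prop:reduce}(d), in the box $|h-b_*|<R+1$, $\|\sigma\|\leq\frac34e^{-c_1B}$. In this box,
\[
f_0'-1\asymp B|\eps|,\qquad|f_0''|\leq CB|\eps|,
\]
and $f-f_0$ is $O(|\eps|^{2+c})$ together with its first two derivatives. Let $(x,\tau)$ be the difference of two points of the box, and let $(x',\tau')$ be the difference of their images. Then
\begin{equation}\label{eq:cone}
\|\tau'\|\leq0.8\max\{|x|,\|\tau\|\},\qquad\text{and}\qquad\frac{x'}x-1\asymp B|\eps|\quad\text{if }\|\tau\|\leq|x|.
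\end{equation}

\emph{Step 1: The fixed point.} For each $h$, the contraction $\Sigma(h,\cdot)$ has a fixed point that depends continuously on $h$. Since $f_0(b_*)=b_*$, the intermediate value theorem gives a fixed point $z_*=(h_*,\sigma_*)$ of $\cR$ with $h_*=b_*+O(|\eps|^{1+c})$.

The derivative $D\cR(z_*)$ acts on the slopes $\xi$ of vectors $(1,\xi)$ with $\|\xi\|\leq1$ as a contraction with constant $0.8$. Let $\xi_*$ be the fixed slope. The corresponding eigenvalue is
\[
\lambda=f'(h_*)+DG(z_*)(1,\xi_*)=1+b_*|v'(b_*)|+O(|\eps|^{2+c}).
\]
Define $\gamma=\alpha\log L/\log\lambda$. Since $1/\log\lambda=1/(\lambda-1)+1/2+O(\lambda-1)$, we have $\gamma=\gamma_*+O(|\eps|^c)$.

\emph{Step 2: The critical orbit.} For each choice of sign, consider the set of $b\in[b_*-1,b_*+1]$ such that the orbit of $(b,0)$ satisfies $\pm(h_n-h_*)>\|\sigma_n-\sigma_*\|$ at some time before it leaves the box. These two sets are open and non-empty, and they are disjoint by \eqref{eq:cone}. So some point lies in neither. We call it $b_c$; Step 4 shows that it is the critical point.

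Its orbit $(h_n^c,\sigma_n^c)$ stays in the box, and by \eqref{eq:cone} it satisfies
\[
|h_n^c-h_*|\leq\|\sigma_n^c-\sigma_*\|\leq e^{-c_1B}0.8^n.
\]
Comparing with the equation for $z_*$, we obtain $|h_{n+1}^c-h_n^c|\leq CB|\eps|e^{-c_1B}0.8^n$. Summing gives $h_n^c=b_*+O(|\eps|^{1+c})$ for every $n$. The case $n=0$ is the claimed estimate on $b_c$.

\emph{Step 3: The escape time.} Let $0<b_c-b<R$. Let $(x_n,\tau_n)$ be the critical orbit minus the orbit of $(b,0)$, and let $n_*$ be the first time that $x_n\geq R$. By \eqref{eq:cone}, up to time $n_*$ we have $\|\tau_n\|\leq x_n$, the sequence $x_n$ increases geometrically, and $\sum_{n\leq n_*}x_n\leq C/(B|\eps|)$.

On the segment between the two orbits at time $n$, the derivative of $\cR$ is within $Ce^B(x_n+0.9^n)$ of $D\cR(z_*)$. The contraction of slopes therefore gives $\|\tau_n/x_n-\xi_*\|\leq Ce^B(x_n+0.9^n)$. By the bounds on $G$,
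\[
\frac{x_{n+1}}{x_n}=\lambda+\int_0^1\bigl[f'(h_n^c-ux_n)-f'(h_*)\bigr]du+O\bigl(e^{-9B}(x_n+0.9^n)\bigr).
\]
We replace $h_n^c$ by $h_*$, and then $f''(h_*-\cdot)$ by $f_0''(b_*-\cdot)$. This gives
\begin{equation}\label{eq:psi}
x_{n+1}=\psi(x_n)\Bigl(1+O\bigl(|\eps|^{2+c}x_n+|\eps|^{1+c}0.9^n\bigr)\Bigr),
\end{equation}
where $\psi(x)=b_*-f_0(b_*-x)+(\lambda-f_0'(b_*))x$. Now define
\[
T^*(x)=T(b_*-x)-\frac{\gamma-\gamma_*}{\alpha\log L}\log x.
\]
For complex $x$ within distance $2$ of $[0,R]$, we have $\eps+v(b_*-x)=|\eps|(e^x-1)(1+o(1))$ by \eqref{eq:vasymp}. Hence $|x\,\partial_xT^*|\leq C/(B|\eps|)$ there. By the definition of $\gamma_*$, the function $T^*(x)+\log x/\log\lambda$ extends analytically to this region.

Since $\psi(0)=0$ and $\psi'(0)=\lambda$, the function $T^*(x)-T^*(\psi(x))-1$ is analytic within distance $3/2$ of $[0,R]$ and vanishes at $0$. At distance $1$ from $[0,R]$ it is $O(|\eps|^{1+c})$. Indeed, \eqref{eq:abel} holds for complex arguments, with error $O(B^4\eps^2)$. Replacing $f_0$ by the map corresponding to $\psi$ costs $O(|\eps|^{1+c})$, and the logarithmic term contributes $O(B|\eps|^{1+c})$. By the maximum principle, applied after dividing by $x$, the function is $O(|\eps|^{1+c}x)$ on $[0,R]$. Together with \eqref{eq:psi}, this gives
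\[
T^*(x_n)-T^*(x_{n+1})=1+O\bigl(|\eps|^{1+c}x_n+|\eps|^c0.9^n\bigr).
\]
Summing over $n<n_*$, we obtain $n_*=T^*(b_c-b)-T^*(x_{n_*})+O(|\eps|^c)$.

\emph{Step 4: Conclusion.} Let $z=\cR^{n_*}(b,0)$ and $h=h(z)$. Then $h=b_*-x_{n_*}+O(|\eps|^{1+c})$, so $h\leq\log(1/|\eps|)$ and $T(h)=T^*(x_{n_*})+O(1)$. By Proposition~\ref{prop:reduce}(b), the $k$th iterates of $z$ and $(h,0)$ are within distance $e^{-14B}$. Lemma~\ref{lem:stable}, with $h/2$ in place of $B$, shows that $X(z)\asymp X(h,0)$. By \eqref{eq:X} and \eqref{eq:bounded},
\[
b\,\chi(\beta)=L^{\alpha n_*}X(z)\asymp L^{\alpha(n_*+T(h))}\asymp L^{\alpha T^*(b_c-b)}.
\]
This is \eqref{eq:uniform} for $b_c-R<b<b_c$. For $b_0\leq b\leq b_c-R$, it follows from \eqref{eq:bounded}, because then $T(b+b_*-b_c)=T(b)+O(1)$ and $(b_c-b)^{\gamma_*-\gamma}\asymp1$.

Finally, for fixed $\alpha$ we have $T^*(x)=-\log x/\log\lambda+O(1)$ as $x\downarrow0$. Therefore $\chi\asymp(b_c-b)^{-\gamma}$ as $b\uparrow b_c$. Since $\chi$ is increasing, $b_c$ is indeed the critical point.
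\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AN} M.~Aizenman and C.~M. Newman. Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models. \emph{Comm. Math. Phys.}, 107:611--647, 1986.
\bibitem{AYH} P.~W. Anderson, G.~Yuval, and D.~R. Hamann. Exact results in the Kondo problem. II. \emph{Phys. Rev. B}, 1:4464--4473, 1970.
\bibitem{BM} P.~Bleher and P.~Major. A Thouless-like effect in the Dyson hierarchical model with continuous symmetry. arXiv:math-ph/0201014.
\bibitem{BS} P.~M. Bleher and Ya.~G. Sinai. Investigation of the critical point in models of the type of Dyson's hierarchical models. \emph{Comm. Math. Phys.}, 33:23--42, 1973.
\bibitem{CE} P.~Collet and J.-P. Eckmann. \emph{A renormalization group analysis of the hierarchical model in statistical mechanics}. Lecture Notes in Physics 74. Springer, 1978.
\bibitem{DG} D.~Dawson and L.~Gorostiza. Percolation in an ultrametric space. \emph{Electron. J. Probab.}, 18:1--26, 2013.
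\bibitem{Dyson} F.~J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.}, 12:91--107, 1969.
\bibitem{EHK} P.~Easo, T.~Hutchcroft, and J.~Kurrek. Double-exponential susceptibility growth in Dyson's hierarchical model with $|x-y|^{-2}$ interaction. arXiv:2302.01509.
\bibitem{FTB} L.~N. Farka\v{s}, G.~Tarjus, and I.~Balog. Approach to the lower critical dimension of the $\varphi^4$ theory in the derivative expansion of the functional renormalization group. arXiv:2307.03578.
\bibitem{GH} A.~Georgakopoulos and J.~Haslegrave. Percolation on an infinitely generated group. \emph{Combin. Probab. Comput.}, 29:587--615, 2020.
\bibitem{Grimmett} G.~Grimmett. \emph{The random-cluster model}. Springer, 2006.
\bibitem{Hsharp} T.~Hutchcroft. New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.}, 1:147--165, 2020.
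\bibitem{Htwo} T.~Hutchcroft. The critical two-point function for long-range percolation on the hierarchical lattice. arXiv:2103.17013.
\bibitem{Hvol} T.~Hutchcroft. Critical cluster volumes in hierarchical percolation. arXiv:2211.05686.
\bibitem{KW} H.~Koch and P.~Wittwer. On the renormalization group transformation for scalar hierarchical models. \emph{Comm. Math. Phys.}, 138:537--568, 1991.
\bibitem{KMT} V.~Koval, R.~Meester, and P.~Trapman. Long-range percolation on the hierarchical lattice. \emph{Electron. J. Probab.}, 17:1--21, 2012.
\bibitem{Monthus} C.~Monthus. Real-space renormalization for the finite temperature statics and dynamics of the Dyson long-ranged ferromagnetic and spin-glass models. arXiv:1601.05643.
\bibitem{PGTD} V.~Pagni, G.~Giachetti, A.~Trombettoni, and N.~Defenu. One-dimensional long-range Ising model: two (almost) equivalent approximations. arXiv:2510.02458.
\end{thebibliography}}

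\end{document}
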